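\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Comparing moments of norms of centered log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a mean zero log-concave random vector $X$ satisfies $\|X\|_p\le \frac pq\|X\|_q$ for every norm, in every dimension and for all $p\ge q>0$. This was known for real random variables and $q\ge1$. For $p\ge q\ge4$ we find the best constant. It is the same in all normed spaces and equals $\|E-1\|_p/\|E-1\|_q$, where $E$ is a standard exponential variable. The proofs rest on a sharp dilation form of Gr\"unbaum's inequality, which also gives the best constants for asymmetric norms in the whole range $p>q>0$.
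\end{abstract}

\section{Introduction}

For a random vector $X$ in a normed space $(\R^n,\|\cdot\|)$ and $p>0$ we write $\|X\|_p=(\Ex\|X\|^p)^{1/p}$. We call $X$ log-concave if, on the affine hull of its support, it has a density $e^{-V}$ with $V$ convex and possibly infinite. A basic consequence of Borell's lemma \cite{Borell} is that all moments of such a vector are comparable: $\|X\|_p\le C\frac pq\|X\|_q$ for $p\ge q\ge1$, with a universal constant $C$. This inequality is used throughout asymptotic convex geometry, see \cite{BGVV}, and it is natural to ask for its sharp forms.

Much is known on the real line. Throughout, $E$ denotes an exponential random variable with mean $1$. Barlow, Marshall and Proschan \cite{BMP} showed that $E$ maximizes $\|X\|_p/\|X\|_q$ among nonnegative log-concave variables. Without a sign assumption Murawski \cite{Mur} proved the following.

\begin{theorem}[Murawski]\label{thm:Mur}
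If $X$ is a real log-concave random variable and $\Ex X=0$, then $\|X\|_p\le\frac pq\|X\|_q$ for all $p\ge q\ge1$.
\end{theorem}

He also showed that if the mean is arbitrary, then the extremal variables are shifted exponentials, and the best factor in front of $\frac pq$ for $p>q\ge2$ is $1.3211\ldots$. So the assumption on the mean cannot be dropped. Eitan \cite{Eitan} reduced the search for the best constant for real mean zero variables to a one-parameter family. He conjectured that $E-1$ is extremal when $p>q$ are even integers, and proved this for $q=2$ and, with computer assistance, for $p<100$. Melbourne, Roysdon, Tang and Tkocz \cite{MRTT} found the best constant for $q=1$. There the symmetric exponential law is extremal for $p\le2.9414\ldots$, and $E-1$ for larger $p$.

For vectors, the usual route to precise estimates is the localization lemma of Lov\'asz and Simonovits \cite{LS}. It yields their dilation inequality
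\begin{equation}\label{eq:LS}
\Prob(\|X\|>tr)\le\Prob(\|X\|>r)^{(t+1)/2},\qquad t\ge1,\ r>0,
\end{equation}
and its extensions in \cite{Guedon,NSV,Fradelizi}. However, localization does not preserve the barycenter, so it does not carry Theorem \ref{thm:Mur} over to vectors. Another route is the recent comparison of weak and strong moments due to Zhang \cite{Zhang}. It passes from linear functionals to norms at the cost of a numerical factor. Our main result says that no factor is needed.

\begin{theorem}\label{thm:main}
Let $X$ be a log-concave random vector with mean zero in a normed space $(\R^n,\|\cdot\|)$.
\begin{enumerate}
\item[(i)] For all $p\ge q>0$ we have $\|X\|_p\le\frac pq\|X\|_q$.
\item[(ii)] If $p\ge q\ge4$, or if $q>2$ and $p\ge q/(1-\|E-1\|_q^{-q})$, then
\[
\|X\|_p\le\frac{\|E-1\|_p}{\|E-1\|_q}\,\|X\|_q .
\]
Equality holds for $X=(E-1)v$, where $v\in\R^n$ is arbitrary.
\end{enumerate}
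\end{theorem}

The theorem extends to separable Banach spaces. Indeed, one writes the norm as $\sup_k|\varphi_k|$ with linear functionals $\varphi_k$, applies the theorem to $(\varphi_k(X))_{k\le N}$ in $\ell_\infty^N$ and lets $N\to\infty$. Part (ii) contains, for all norms, the inequality conjectured by Eitan in the cases $q\ge4$.

The mean enters our proof only through the half-space depth of the origin,
\[
d(X)=\inf_{\theta\in\R^n}\Prob(\ip\theta X\ge0).
\]
Gr\"unbaum's inequality \cite{Grunbaum}, in the form given in \cite[Lemma 2.2.6]{BGVV}, states that $d(X)\ge1/e$ for every log-concave $X$ with mean zero. We deduce Theorem \ref{thm:main} from the next result, in which the depth limits the shift of the extremal exponential variable.

\begin{theorem}\label{thm:depth}
Let $X$ be a log-concave random vector in $(\R^n,\|\cdot\|)$ with $d(X)\ge\delta>0$. Then for all $p>q>0$,
\[
\|X\|_p\le\max_{0\le t\le\ln(1/\delta)}\frac{\|E-t\|_p}{\|E-t\|_q}\cdot\|X\|_q .
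\]
If $\delta\le1/e$ and $p>q\ge2$, this is the best constant in the class of log-concave vectors with $d(X)\ge\delta$.
\end{theorem}

The main new tool is a dilation inequality which takes the depth into account and requires no symmetry. Recall that a function is sublinear if it is convex and positively homogeneous of degree one.

\begin{theorem}\label{thm:dilation}
Let $X$ be a log-concave random vector in $\R^n$ with $d(X)\ge\delta>0$, and let $f:\R^n\to[0,\infty)$ be sublinear. Then
\begin{equation}\label{eq:dilation}
\Prob(f(X)>\lambda r)\ge\delta^{1-\lambda}\,\Prob(f(X)>r)^\lambda,\qquad r>0,\ 0<\lambda<1,
\end{equation}
and for all $p>q>0$,
\begin{equation}\label{eq:gauge}
\|f(X)\|_p\le\delta^{1/p-1/q}\,\frac{\Gamma(p+1)^{1/p}}{\Gamma(q+1)^{1/q}}\,\|f(X)\|_q .
\end{equation}
For $\delta\le\frac12$ both inequalities are equalities when $X=E-\ln(1/\delta)$ and $f(x)=\max(x,0)$. In particular, with $\delta=1/e$ they are sharp for mean zero vectors.
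\end{theorem}

For mean zero $X$, inequality \eqref{eq:dilation} reads $\Prob(f(X)>tr)\le e^{t-1}\Prob(f(X)>r)^t$ for $t>1$. When $f$ is a norm, this improves on \eqref{eq:LS} as soon as $\Prob(f(X)>r)<e^{-2}$. On the real line, the factor $e^{1/q-1/p}$ coming from Gr\"unbaum's inequality already appears in \cite{Mur}.

We expect that for mean zero vectors and symmetric norms the best constant equals the one-dimensional one for all $p>q>0$, but we have not been able to prove this in the whole range. For instance, for $p=2$ and $q=1$ the one-dimensional constant is $\sqrt2$ by \cite{MRTT}, while Theorem \ref{thm:depth} gives approximately $1.575$.

Section \ref{sec:prelim} collects a few elementary facts. Theorem \ref{thm:dilation} is proved in Section \ref{sec:sublinear}. In Section \ref{sec:norms} we prove the inequality of Theorem \ref{thm:depth}, and then study shifted exponential variables to obtain its optimality and Theorem \ref{thm:main}.

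\section{Log-concavity and the digamma function}\label{sec:prelim}

We use two standard facts. By Pr\'ekopa's theorem \cite{Prekopa}, marginals and convolutions of log-concave functions are log-concave. In particular, so is the tail function of a log-concave density on $\R$. Moreover, an integrable log-concave function with positive integral is bounded by $Ae^{-b|x|}$ for some $A,b>0$, see \cite[Lemma 2.2.1]{BGVV}.

Suppose that $X$ is log-concave and $d(X)>0$. The affine hull of its support contains the origin, since otherwise $\ip\theta X=-1$ a.s.\ for some $\theta$. All our inequalities are trivial if $X=0$ a.s. We may therefore pass to a subspace and assume that $X$ has a density on $\R^n$.

Call $X$ \emph{regular} if it has a positive, continuous, log-concave density. If $X$ has a log-concave density and $Z$ is an independent standard Gaussian vector, then $X_\ve=X+\ve Z$ is regular and converges to $X$ in total variation as $\ve\to0$. In particular $d(X_\ve)\to d(X)$.

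We pass from tails to moments by the classical crossing argument, as in \cite{BMP}.

\begin{fact}\label{fact:cross}
Let $p>q>0$ and let $U,W$ be nonnegative random variables with finite $p$-th moments and $\Ex U^q=\Ex W^q$. Put $\Delta(r)=\Prob(U>r)-\Prob(W>r)$. If there are no $0<r_1<r_2$ with $\Delta(r_1)<0<\Delta(r_2)$, then $\Ex U^p\le\Ex W^p$.
\end{fact}

\begin{proof}
We have $\int_0^\infty r^{q-1}\Delta(r)\,dr=0$. If $\Delta\ge0$, then $U$ and $W$ have the same law. Otherwise let $r_0=\inf\{r>0:\Delta(r)<0\}$. Then $\Delta\ge0$ on $(0,r_0)$ and $\Delta\le0$ on $(r_0,\infty)$, so
\[
\Ex U^p-\Ex W^p=p\int_0^\infty r^{q-1}(r^{p-q}-r_0^{p-q})\Delta(r)\,dr\le0. \qedhere
\]
\end{proof}

\noindent\textbf{Notation.} Let $\psi=\Gamma'/\Gamma$, let $\gamma=-\psi(1)=0.5772\ldots$ be Euler's constant, and put
\[
D(s)=\ln\Gamma(s+1)-s\psi(s+1)+s,\qquad s\ge0.
\]

\begin{fact}\label{fact:psi}
The following hold.
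\begin{enumerate}
\item[(a)] $\psi(s+1)\ge s-\gamma$ for $0\le s\le1$, and $\psi(s+1)\ge0$ for $s\ge\gamma$.
\item[(b)] $e^{\psi(s+1)-1}\le(s+1)/3$ for $0\le s\le2$.
\item[(c)] $s\psi'(s+1)\le1$ for $s\ge0$, and $D(s)-\frac12\ln(2s+1)$ is nondecreasing. Also $D(0)=0$ and $D(2)=\ln2+2\gamma-1>0.847$.
\end{enumerate}
\end{fact}

\begin{proof}
The formula $\psi'(s+1)=\sum_{k\ge1}(s+k)^{-2}$ shows that $\psi$ is increasing and concave. Since $\psi(2)=1-\gamma$, this gives (a). Comparing the series with integrals we get
\[
\frac1{s+1}\le\psi'(s+1)\le\frac1{s+1/2}.
\]
By the lower bound $e^{\psi(s+1)}/(s+1)$ is nondecreasing, and $\psi(3)=\frac32-\gamma<1$, so (b) follows. By the upper bound $D'(s)=1-s\psi'(s+1)\ge\frac1{2s+1}$, which gives (c).
\end{proof}

\section{Sublinear functions of log-concave vectors}\label{sec:sublinear}

We first prove \eqref{eq:dilation} for polyhedra. As in the variational proof of Minkowski's existence theorem, we fix the normal vectors and move the facets. At an extremal position the densities in all the cones spanned by the facets decay at the same average rate, and one-dimensional log-concavity finishes the argument. The depth is needed only to keep the facets away from the origin.

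\begin{lemma}\label{lem:poly}
Let $X$ be regular, $0<\delta\le d(X)$ and $0<\lambda<1$. Let $v_1,\dots,v_N$ be distinct Euclidean unit vectors, and for $c\in[0,\infty]^N$ put
\[
G(c)=\Prob\big(\ip{v_i}X>c_i\text{ for some }i\big).
\]
Then $G(\lambda c)\ge\delta^{1-\lambda}G(c)^\lambda$ for all $c$.
\end{lemma}

\begin{proof}
The function $\Phi(c)=\delta^{1-\lambda}G(c)^\lambda-G(\lambda c)$ is continuous on the compact space $[0,\infty]^N$. Suppose that its maximum is positive. Let $c$ be a maximizer and put $z=G(c)$. Since $\delta^{1-\lambda}z^\lambda>G(\lambda c)\ge z$, we have $0<z<\delta$. If $c_i=0$ for some $i$, then $z\ge\Prob(\ip{v_i}X>0)\ge\delta$, which is impossible. After discarding the indices with $c_i=\infty$, we may thus assume that $c\in(0,\infty)^N$. At least one index remains, because $z>0$.

Let $\rho$ be the density of $X$. For $r>0$ define
\[
F_i=\{x:\ip{v_i}x=c_i,\ \ip{v_j}x\le c_j\text{ for all }j\},\qquad g_i(r)=c_i\int_{rF_i}\rho,
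\]
where we integrate with respect to the $(n-1)$-dimensional measure. The cone $C_i=\bigcup_{r>0}rF_i$ is convex, and $g_i$ is the density of the image of the measure $\rho\ind_{C_i}\,dx$ under $x\mapsto\ip{v_i}x/c_i$. Hence $g_i$ is log-concave. Since $\rho>0$, it is either positive on $(0,\infty)$ or identically zero. The cones $C_i$ have null overlaps and cover the set where $\max_j\ip{v_j}x/c_j>0$. On $C_i$ this maximum is attained at $j=i$. Therefore
\begin{equation}\label{eq:G}
G(rc)=\sum_i\int_r^\infty g_i(y)\,dy,\qquad r>0.
\end{equation}

Next we compute the partial derivatives of $G$. We have $1-G(c)=\int_{-\infty}^{c_i}H(y)\,dy$, where $H(y)$ is the integral of $\rho$ over the set
\[
\{x:\ip{v_i}x=y,\ \ip{v_j}x\le c_j\text{ for }j\ne i\}.
\]
The hyperplanes $\{\ip{v_j}x=c_j\}$ are distinct, and $\rho$ is continuous and decays exponentially. So $H$ is continuous at $c_i$ by dominated convergence. The same applies with $rc$ in place of $c$, and we obtain $(\partial_iG)(rc)=-g_i(r)/c_i$. The equation $\partial_i\Phi(c)=0$ now becomes
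\[
g_i(\lambda)=(\delta/z)^{1-\lambda}g_i(1)=e^{a(1-\lambda)}g_i(1),\qquad\text{where }a=\ln(\delta/z)>0.
\]

Thus the log-concave function $e^{ar}g_i(r)$ takes the same value $b_i$ at $r=\lambda$ and at $r=1$. It is then at least $b_i$ on $[\lambda,1]$ and at most $b_i$ on $[1,\infty)$. Consequently
\[
\int_\lambda^1g_i\ge\frac{b_i}a\big(e^{-a\lambda}-e^{-a}\big)\ge\big(e^{a(1-\lambda)}-1\big)\int_1^\infty g_i .
\]
Summing over $i$ and using \eqref{eq:G} we get $G(\lambda c)\ge e^{a(1-\lambda)}z=\delta^{1-\lambda}z^\lambda$. This contradicts $\Phi(c)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilation}]
By Section \ref{sec:prelim} it is enough to prove \eqref{eq:dilation} for regular $X$ and $\delta=d(X)$. We may assume that $f\not\equiv0$. There are nonzero vectors $u_1,u_2,\ldots$ such that $f(x)=\sup_k\max(\ip{u_k}x,0)$. For fixed $m$ consider the union of the half-spaces $\{\ip{u_k}x>r\}$ over $k\le m$. Among vectors pointing in the same direction only the longest one matters, so Lemma \ref{lem:poly} applies to this union. Letting $m\to\infty$ gives \eqref{eq:dilation}.

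To prove \eqref{eq:gauge} we may assume that $\|f(X)\|_q>0$. Let $W\ge0$ satisfy $\Prob(W>r)=\delta e^{-ar}$ for $r\ge0$, so that $\Ex W^s=\delta\Gamma(s+1)a^{-s}$. Choose $a>0$ so that $\Ex W^q=\Ex f(X)^q$. By \eqref{eq:dilation} with $\lambda=r_1/r_2$,
\begin{equation}\label{eq:noup}
\Prob(f(X)>r_2)>\delta e^{-ar_2}\quad\Longrightarrow\quad\Prob(f(X)>r_1)>\delta e^{-ar_1}
\end{equation}
for all $0<r_1<r_2$. Fact \ref{fact:cross} gives $\Ex f(X)^p\le\Ex W^p$, which is \eqref{eq:gauge}.

Finally, for $\delta\le\frac12$ the variable $X=E-\ln(1/\delta)$ has depth $\delta$ and $\Prob(X>r)=\delta e^{-r}$ for $r\ge0$. This proves the statement about equality.
\end{proof}

\section{Norms of log-concave vectors}\label{sec:norms}

For norms, \eqref{eq:gauge} is not sharp: the variable $|E-1|$ also has a part coming from the negative values of $E-1$. To recover this part we need a bound on small balls, and here the symmetry of the norm is used.

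\subsection{Reduction to shifted exponential distributions}

We apply the localization lemma in its original form \cite{LS}.

\begin{theorem}[Lov\'asz--Simonovits]\label{thm:loc}
Let $\varphi_1,\varphi_2:\R^n\to\R$ be lower semicontinuous integrable functions with positive integrals. Then there are $x_0,x_1\in\R^n$ and a positive affine function $\ell$ on $(0,1)$ such that
\[
\int_0^1\varphi_j\big((1-y)x_0+yx_1\big)\ell(y)^{n-1}\,dy>0,\qquad j=1,2.
\]
\end{theorem}

\noindent\textbf{Notation.} In this subsection $X$ has a log-concave density on $\R^n$ and $T(r)=\Prob(\|X\|>r)$. Spheres are null sets, so $T$ is continuous.

\medskip

The next lemma is a three-point version of \eqref{eq:LS}, which corresponds to the case $r=r_1$. Its proof follows the pattern of \cite{LS,Guedon}.

\begin{lemma}\label{lem:three}
Let $a>0$ and $0<r\le r_1<r_2$. If $T(r_2)>e^{-a(r_2-r_1)}T(r_1)$, then
\[
1-T(r)\le2e^{ar_1}\sinh(ar)\,T(r_1).
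\]
\end{lemma}

\begin{proof}
Put $\kappa=e^{-a(r_2-r_1)}$ and $M=2e^{ar_1}\sinh(ar)$. Suppose that $T(r_2)>\kappa T(r_1)$ and $1-T(r)>MT(r_1)$. Both inequalities are strict, so after replacing $X$ by $X_\ve$ we may assume that $X$ is regular, with density $\rho$. Apply Theorem \ref{thm:loc} to
\[
\varphi_1=\big(\ind_{\{\|x\|>r_2\}}-\kappa\ind_{\{\|x\|\ge r_1\}}\big)\rho,\qquad
\varphi_2=\big(\ind_{\{\|x\|<r\}}-M\ind_{\{\|x\|\ge r_1\}}\big)\rho .
\]
The resulting segment meets both $\{\|x\|>r_2\}$ and $\{\|x\|<r\}$. It therefore spans a line which meets the ball $\{\|x\|<r_1\}$ in a nonempty bounded interval. Choose an affine parametrization $y\mapsto x(y)$ of the line in which this interval is $(-r_1,r_1)$. We obtain a finite measure $\nu$ on $\R$, with a log-concave density $g$, such that
\[
\nu(\|x(y)\|>r_2)>\kappa\,\nu(|y|\ge r_1),\qquad\nu(\|x(y)\|<r)>M\,\nu(|y|\ge r_1).
\]
We have $\|x(\pm r_1)\|=r_1$ and $2r_1x(y)=(r_1+y)x(r_1)+(r_1-y)x(-r_1)$. The triangle inequality gives
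\[
\min(|y|,r_1)\le\|x(y)\|\le\max(|y|,r_1).
\]
Hence
\begin{equation}\label{eq:needle}
\nu(|y|>r_2)>\kappa\,\nu(|y|\ge r_1),\qquad\nu(|y|<r)>M\,\nu(|y|\ge r_1).
\end{equation}

Let $S(y)=\nu((y,\infty))$. By the first inequality in \eqref{eq:needle}, after reflecting $\nu$ if necessary, $S(r_2)>\kappa S(r_1)$. So the chord of the concave function $\ln S$ over $[r_1,r_2]$ has slope greater than $-a$. It follows that $(\ln S)'\ge-a$ almost everywhere on $(-\infty,r_1)$. Thus for almost all $y<r_1$,
\[
g(y)=-S'(y)\le aS(y)\le aS(r_1)e^{a(r_1-y)}.
\]
Integrating over $(-r,r)$ gives $\nu(|y|<r)\le MS(r_1)$, contrary to the second inequality in \eqref{eq:needle}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:depth}]
As explained in Section \ref{sec:prelim}, we may assume that $X$ has a density. Put $L=\ln(1/\delta)$. For $t\in[0,L]$ let
\[
a=a(t)=\frac{\|E-t\|_q}{\|X\|_q},\qquad W_t=\frac{|E-t|}{a}.
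\]
Then $a(t)$ is continuous, $\|W_t\|_q=\|X\|_q$, and
\[
\Prob(W_t>r)=\begin{cases}1-2e^{-t}\sinh(ar),&0\le r\le t/a,\\ e^{-t-ar},&r\ge t/a.\end{cases}
\]
We look for a value of $t$ to which Fact \ref{fact:cross} applies. Let $B$ be the set of those $t\in[0,L]$ for which there are $0<r_1<r_2$ with
\begin{equation}\label{eq:up}
T(r_1)<e^{-t-ar_1}\qquad\text{and}\qquad T(r_2)>e^{-t-ar_2}.
\end{equation}
The set $B$ is relatively open. The implication \eqref{eq:noup} holds for every $a>0$, so $L\notin B$.

We claim that every $t\in B$ satisfies
\begin{equation}\label{eq:small}
T(r)\ge\Prob(W_t>r)\qquad\text{for }0\le r\le t/a(t).
\end{equation}
Indeed, \eqref{eq:up} gives $T(r_2)>e^{-a(r_2-r_1)}T(r_1)$. By Lemma \ref{lem:three} and the first inequality in \eqref{eq:up},
\[
1-T(r)\le2e^{-t}\sinh(ar)\qquad\text{for }0\le r\le r_1.
\]
Taking $r=r_1$ we get $1\le T(r_1)+2e^{-t}\sinh(ar_1)<e^{ar_1-t}$. Hence $r_1>t/a$, and \eqref{eq:small} follows.

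Now let $t=\min([0,L]\setminus B)$. Then \eqref{eq:small} holds for this $t$ as well. This is trivial if $t=0$, and otherwise it follows by continuity, since $[0,t)\subset B$. So $\Delta(r)=T(r)-\Prob(W_t>r)$ can be negative only for $r>t/a$, and there it equals $T(r)-e^{-t-ar}$. As $t\notin B$, there are no $r_1<r_2$ with $\Delta(r_1)<0<\Delta(r_2)$. By Fact \ref{fact:cross},
\[
\|X\|_p\le\|W_t\|_p=\frac{\|E-t\|_p}{\|E-t\|_q}\,\|X\|_q. \qedhere
\]
\end{proof}

\subsection{Moments of shifted exponential distributions}

\noindent\textbf{Notation.} For $s>0$ and $t\ge0$ let
\[
m_s(t)=\Ex|E-t|^s=e^{-t}\Big(\Gamma(s+1)+\int_0^tx^se^x\,dx\Big).
\]
As in \cite{Mur}, we use the differential equation
\begin{equation}\label{eq:ode}
\partial_tm_s(t)=t^s-m_s(t).
\end{equation}
Since $m_2(t)=1+(1-t)^2$, we have $m_s(t)\ge1$ for $s\ge2$, with strict inequality for $s>2$.

\begin{lemma}\label{lem:upper}
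For $s>0$ and $0\le t\le1$ we have $\partial_sm_s(t)\le\psi(s+1)m_s(t)$.
\end{lemma}

\begin{proof}
The claim is equivalent to
\[
\int_0^tx^se^x\big(\ln x-\psi(s+1)\big)\,dx\le0.
\]
For $s\ge\gamma$ the integrand is nonpositive by Fact \ref{fact:psi}(a). Let $s<\gamma$. The integrand changes sign at most once, from negative to positive, so it suffices to consider $t=1$. We have
\[
\int_0^1x^se^x\ln x\,dx\le\int_0^1x^s(1+x)\ln x\,dx=-\frac1{(s+1)^2}-\frac1{(s+2)^2}\le-\frac{5}{4(s+1)^2}.
\]
On the other hand, by Fact \ref{fact:psi}(a) and the AM-GM inequality,
\[
-\psi(s+1)\int_0^1x^se^x\,dx\le(e-1)(\gamma-s)\le\frac{4(e-1)}{(s+1)^2}\Big(\frac{1+\gamma}3\Big)^3<\frac{1.1}{(s+1)^2}.
\]
Adding the two estimates completes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
For $s>0$ and $0\le t\le1$ we have $\|E-t\|_s\ge e^{\psi(s+1)-1}$.
\end{lemma}

\begin{proof}
Put $u=e^{\psi(s+1)-1}$, so that $u^s=\Gamma(s+1)e^{-D(s)}$. We have to show that $m_s(t)\ge u^s$.

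\medskip\noindent\textbf{Case 1. $s\le2$.}
By \eqref{eq:ode}, the function $t\mapsto e^t(m_s(t)-u^s)$ has derivative $e^t(t^s-u^s)$. It is therefore smallest at $t=u$. Integration by parts shows that its value there is
\[
\Gamma(s+1)-s\int_0^ux^{s-1}e^x\,dx .
\]
By Fact \ref{fact:psi}(b), $u\le(s+1)/3\le1$. Using $e^x\le1+(e-1)x$ on $[0,1]$ we get
\[
s\int_0^ux^{s-1}e^x\,dx\le u^s\Big(1+\frac{(e-1)su}{s+1}\Big)\le u^s(1+0.6s)\le u^s\sqrt{2s+1},
\]
where the last step uses $s\le2$. By Fact \ref{fact:psi}(c), the right-hand side is at most $u^se^{D(s)}=\Gamma(s+1)$.

\medskip\noindent\textbf{Case 2. $s\ge2$.}
Now $m_s(t)\ge1\ge t^s$, so $m_s$ is nonincreasing on $[0,1]$ by \eqref{eq:ode}, and we may take $t=1$. By Jensen's inequality,
\[
\int_0^1x^se^x\,dx\ge\frac{e^{(s+1)/(s+2)}}{s+1}\ge\frac2{s+1}.
\]
It thus suffices to check that
\[
D(s)+\ln\Big(1+\frac2{\Gamma(s+2)}\Big)\ge1.
\]
The first term is increasing and the second is positive and decreasing. We use Fact \ref{fact:psi}(c) and $\Gamma(9/2)<11.7$. The left-hand side is at least
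\begin{align*}
&0.847+\ln1.17>1&&\text{for }2\le s\le\tfrac52,\\
&0.847+\tfrac12\ln\tfrac65+\ln\tfrac{13}{12}>1&&\text{for }\tfrac52\le s\le3,\\
&0.847+\tfrac12\ln\tfrac75>1&&\text{for }s\ge3.
\end{align*}
This finishes the second case.
\end{proof}

\begin{corollary}\label{cor:pq}
For $0\le t\le1$ the function $s\mapsto\|E-t\|_s/s$ is nonincreasing on $(0,\infty)$.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:upper} and \ref{lem:lower},
\[
s\,\partial_s\ln\frac{\|E-t\|_s}s=\frac{\partial_sm_s(t)}{m_s(t)}-\ln\|E-t\|_s-1\le0. \qedhere
\]
\end{proof}

It remains to locate the maximum in Theorem \ref{thm:depth}.

\medskip
\noindent\textbf{Notation.} For $p>q>0$ let
\[
R(t)=\frac{\|E-t\|_p}{\|E-t\|_q},\qquad k_s(t)=\frac1s\Big(1-\frac{t^s}{m_s(t)}\Big).
\]
By \eqref{eq:ode} we have $(\ln R)'=k_q-k_p$.

\begin{lemma}\label{lem:mono}
Let $p>q\ge2$ and $0<t_0\le1$. If $k_q(t_0)\ge k_p(t_0)$, then $R$ is increasing on $[0,t_0]$.
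\end{lemma}

\begin{proof}
Equation \eqref{eq:ode} gives $\partial_tk_s=-(1-sk_s)(1/t+k_s)$. Suppose that $k_q(t)=k_p(t)=k$ for some $t\in(0,1]$. Since $m_p(t)>1\ge t^p$, we have $k>0$, and so
\[
\partial_t(k_q-k_p)(t)=-(p-q)\,k\,(1/t+k)<0.
\]
Thus, if $k_q-k_p$ were nonpositive at some $t_1\in(0,t_0)$, it would be negative on all of $(t_1,t_0]$. The assumption excludes this.
\end{proof}

\begin{lemma}\label{lem:k}
The function $s\mapsto k_s(1)$ is nonincreasing on $[4,\infty)$, and the function $s\mapsto k_s(\frac12)$ is nonincreasing on $[2,\infty)$.
\end{lemma}

\begin{proof}
Let $(t,s_0)$ be $(1,4)$ or $(\frac12,2)$. For $s\ge s_0$ put
\[
N(s)=\frac{m_s(t)}{t^s},\qquad A(s)=\frac{e^{-t}\,\Gamma(s+1)}{t^s},\qquad\Lambda(s)=\psi(s+1)-\ln t.
\]
Then $N\ge A$ and $A'=\Lambda A$, while $N'\le\Lambda N$ by Lemma \ref{lem:upper}. Hence
\[
s^2\,\partial_sk_s(t)=\frac{sN'}{N^2}-1+\frac1N\le\frac{1+s\Lambda-A}N,
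\]
and it is enough to show that $A\ge1+s\Lambda$. At $s=s_0$ this reads
\[
\frac{24}e\ge1+4\Big(\frac{25}{12}-\gamma\Big)\qquad\text{and}\qquad\frac8{\sqrt e}\ge1+2\Big(\frac32-\gamma+\ln2\Big),
\]
respectively. Both hold: the left-hand sides exceed $8.8$ and $4.8$, and the right-hand sides are less than $7.1$ and $4.3$. For $s\ge s_0$ we have $\Lambda\ge1$ and $A\ge2$. So, by Fact \ref{fact:psi}(c),
\[
A'=\Lambda A\ge\Lambda+1\ge\Lambda+s\psi'(s+1)=(1+s\Lambda)'. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{thm:depth}]
Let $p>q\ge2$ and $\delta\le1/e$. By Lemmas \ref{lem:mono} and \ref{lem:k}, $R$ is increasing on $[0,\frac12]$. Its maximum over $[0,\ln(1/\delta)]$ is therefore attained at some $t\ge\frac12$. For a vector $v\ne0$, the random vector $X=(E-t)v$ satisfies $\|X\|_p/\|X\|_q=R(t)$. Its depth is $\min(e^{-t},1-e^{-t})$, which is at least $\delta$ because $1-e^{-1/2}>1/e$.
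\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $p>q$. By Gr\"unbaum's inequality $d(X)\ge1/e$, so Theorem \ref{thm:depth} gives
\[
\|X\|_p\le\max_{0\le t\le1}R(t)\cdot\|X\|_q .
\]
By Corollary \ref{cor:pq} we have $R(t)\le p/q$ on $[0,1]$, which proves (i).

For (ii), by Lemma \ref{lem:mono} it is enough to check that $k_q(1)\ge k_p(1)$. For $q\ge4$ this follows from Lemma \ref{lem:k}. If $q>2$, then $k_q(1)>0$, and the second condition in (ii) says that $1/p\le k_q(1)$. Since $k_p(1)<1/p$, the proof is complete.
\end{proof}

\begin{remark}
The proof shows that (ii) holds whenever $p>q\ge2$ and $k_q(1)\ge k_p(1)$. If $p>q\ge2$ and $k_q(1)<k_p(1)$, then $R'(1)<0$, so the best constant under the assumption $d(X)\ge1/e$ is strictly larger than $R(1)$. Extending (ii) to these exponents would therefore require using more about the barycenter than its depth.
\end{remark}

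\begin{thebibliography}{99}

\bibitem{BMP} R. E. Barlow, A. W. Marshall and F. Proschan, \emph{Properties of probability distributions with monotone hazard rate}, Ann. Math. Statist. 34 (1963), 375--389.

\bibitem{Borell} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.

\bibitem{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou, \emph{Geometry of isotropic convex bodies}, Mathematical Surveys and Monographs 196, Amer. Math. Soc., 2014.

\bibitem{Eitan} Y. Eitan, \emph{The centered convex body whose marginals have the heaviest tails}, arXiv:2110.14382.

\bibitem{Fradelizi} M. Fradelizi, \emph{Concentration inequalities for $s$-concave measures of dilations of Borel sets and applications}, Electron. J. Probab. 14 (2009), 2068--2090.

\bibitem{Grunbaum} B. Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. 10 (1960), 1257--1261.

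\bibitem{Guedon} O. Gu\'edon, \emph{Kahane--Khinchine type inequalities for negative exponent}, Mathematika 46 (1999), 165--173.

\bibitem{LS} L. Lov\'asz and M. Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms 4 (1993), 359--412.

\bibitem{MRTT} J. Melbourne, M. Roysdon, C. Tang and T. Tkocz, \emph{From simplex slicing to sharp reverse H\"older inequalities}, arXiv:2505.00944.

\bibitem{Mur} D. Murawski, \emph{Comparing moments of real log-concave random variables}, arXiv preprint, November 2022.

\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, \emph{The geometric Kannan--Lov\'asz--Simonovits lemma, dimension-free estimates for the distribution of the values of polynomials, and the distribution of the zeros of random analytic functions}, St. Petersburg Math. J. 14 (2003), 351--366.

\bibitem{Prekopa} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

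\bibitem{Zhang} H. Zhang, \emph{Weak and strong moments of log-concave measures}, arXiv:2611.18867.

\end{thebibliography}

\end{document}
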